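\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\fc{\mathfrak{c}}
\newcommand\ddd{\,\mathrm{d}}
\DeclareMathOperator\rad{rad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}

\title{The number of abc triples with small radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using the recent proof of Vojta's conjecture, we show that $a+b=c\le X$ has $X^{\lambda-1+o(1)}$ coprime solutions with $\rad(abc)<c^\lambda$, for every $1\le\lambda\le 3$. Independently of that proof, we establish an asymptotic formula for $2\le\lambda<3$, and show that its main term remains a lower bound for $1<\lambda<2$.
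\end{abstract}

\maketitle

\section{Introduction}

By a \emph{triple} we mean a solution $(a,b,c)$ of $a+b=c$ in coprime positive integers. We are interested in the counting function
\[N_\lambda(X)=\#\{\text{triples }(a,b,c): c\le X,\ \rad(abc)<c^\lambda\}.\]
Mazur~\cite{Maz} asked whether it grows like $X^{\lambda-1}$ for $1<\lambda\le3$. In this range Kane~\cite{Kan} proved
\[X^{\lambda-1-\varepsilon}\ll N_\lambda(X)\ll X^{\lambda-1+\varepsilon}+X^{1+\varepsilon},\]
where the lower bound goes back to Granville. This determines the exponent for $\lambda\ge2$. For $\lambda<2$, Bernert~\cite{Ber} obtained $N_\lambda(X)\ll X^{(23\lambda+3)/40+\varepsilon}$, and together with Browning, Lichtman and Ter\"av\"ainen~\cite{BBLT} he reached the exponent $3/5$ for $\lambda<1$.

A recent preprint of OpenAI~\cite{OAI} proves Vojta's conjecture with truncated counting functions. This contains the $abc$ conjecture, so that $N_\lambda(X)$ is bounded for $\lambda<1$. We first show that it also yields the optimal exponent in the remaining range.

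\begin{theorem}\label{thm:upper}
For $\lambda\in[1,3]$ we have
\[N_\lambda(X)\ll X^{\lambda-1+\varepsilon}.\]
In particular, $N_1(X)\ll X^{\varepsilon}$.
\end{theorem}

Our second result concerns the true size of the factor $X^\varepsilon$. Its proof uses neither Vojta's conjecture nor the $abc$ conjecture. Put
\[f(m)=\prod_{p\mid m}\frac{3(p-1)}{p^2+p-3},\qquad G(M)=\sum_{m\le M}f(m),\qquad \fc=\prod_p\Big(1-\frac4{p^2}+\frac3{p^3}\Big).\]

\begin{theorem}\label{thm:asymp}
For $\lambda\in[2,3)$ we have, as $X\to\infty$,
\begin{equation}\label{eq:main}
N_\lambda(X)=\Big(\frac{2\fc}{\lambda-1}+o(1)\Big)X^{\lambda-1}G(X^{3-\lambda}).
\end{equation}
For $\lambda\in(1,2)$, the same holds with $\ge$ in place of equality. In both ranges,
\[\log G(X^{3-\lambda})\sim\sqrt{\frac{24(3-\lambda)\log X}{\log\log X}}.\]
\end{theorem}

Thus Mazur's exponent is correct, but $N_\lambda(X)/X^{\lambda-1}$ outgrows every power of $\log X$ whenever $1<\lambda<3$. To our knowledge, the order of magnitude of $N_\lambda(X)$ was not previously known for any such $\lambda$. At $\lambda=1$ the constant $\sqrt{24(3-\lambda)}$ becomes the $4\sqrt3$ of the refined $abc$ conjecture of Robert, Stewart and Tenenbaum~\cite{RST}. We expect equality in \eqref{eq:main} also for $1<\lambda<2$, but have not been able to prove it.

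The proof of Theorem~\ref{thm:upper} is a short deduction from \cite{OAI}, and we claim no novelty for its method. McKinnon~\cite{McK} observed that Vojta's conjecture makes rational points repel each other. It is applied on high powers of $\PP^1$ in \cite{Jus} and \cite{BD}. The closest work is \cite{EC}, where an iterated blow-up over the diagonal, like the one below, serves to count elliptic curves by conductor. For Theorem~\ref{thm:asymp} we sharpen Kane's division into lattices and conics, and control the shape of the lattices by a random walk.

\subsection*{Notation} We write $L=\log X$, and $\omega(m)$ for the number of distinct prime factors of $m$. The length of a shortest nonzero vector of a lattice $\Lambda$ is $\mu(\Lambda)$. The symbol $\sim$ denotes asymptotic equality. Implied constants may depend on $\lambda$ and on the arbitrary number $\varepsilon>0$.

\section{A gap principle}

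We need Vojta's conjecture \cite{Voj} only for rational points. In this case, \cite[Theorem~A]{OAI} gives the following statement (see also \cite[Section~2]{EC}).

\begin{theorem}[OpenAI]\label{thm:vojta}
Let $W$ be a smooth projective variety over $\QQ$, with a simple normal crossings divisor $D$ and an ample divisor $H$. For every $\theta>0$ there is a proper closed subset $Z\supseteq D$ such that
\[h_{K_W+D}(P)\le N^{(1)}(D,P)+\theta h_H(P)+O(1)\]
for all $P\in(W\setminus Z)(\QQ)$, with a constant independent of $P$. Here $h$ denotes logarithmic Weil heights, and $N^{(1)}(D,P)$ is the sum of $\log p$ over the primes at which $P$ meets $D$ on a fixed integral model.
\end{theorem}

\begin{prop}\label{prop:gap}
Let $X$ be sufficiently large in terms of $\varepsilon$, let $1\le T\le X^2$, and put $\delta=T^{-1}X^{-\varepsilon}$. Consider the fractions $a/c\le1/2$ arising from triples with $c\le X$ and $\rad(abc)\le Tc$. Then every interval $[t,(1+\delta)t]$ contains $O_\varepsilon(1)$ of them.
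\end{prop}

\begin{proof}
Fix an integer $k$ with $(k-2)\varepsilon>5$. On $V=(\PP^1)^k$, with coordinates $t_1,\dots,t_k$, let $D_V$ be the sum of the divisors $t_i\in\{0,1,\infty\}$. Then $K_V+D_V$ has class $\mathcal O(1,\dots,1)$.

Let $V'$ be the blow-up of $V$ in the three points where the diagonal $t_1=\dots=t_k$ meets $D_V$, and let $D'$ be the reduced preimage of $D_V$. Each of these points lies on $k$ components of $D_V$. Hence $D'$ has simple normal crossings, and $K_{V'}+D'$ is the pullback of $K_V+D_V$. Let $\Gamma$ be the strict transform of the diagonal. The functions
\[t_1,\qquad u_i=t_i/t_1-1\quad(2\le i\le k)\]
identify an open subset of $V'$ with $\mathbb A^k\setminus\{t_1=1\}$. In this chart $\Gamma$ is given by $u_2=\dots=u_k=0$, and near $\Gamma$ the divisor $D'$ is given by $t_1=0$. The situation above $1$ and $\infty$ is the same, so $\Gamma$ meets $D'$ transversally in smooth points.

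Now let $W$ be the blow-up of $V'$ along $\Gamma$, with exceptional divisor $E$ and projection $\pi\colon W\to V$. The pullback $D$ of $D'$ is a simple normal crossings divisor. Since $\Gamma$ has codimension $k-1$, we have
\begin{equation}\label{eq:canonical}
K_W+D=\pi^*(K_V+D_V)+(k-2)E.
\end{equation}
Choose an ample divisor $H=n\pi^*(K_V+D_V)-F$ with $F$ effective and exceptional. We apply Theorem~\ref{thm:vojta} with $\theta=1/(nk)$, and enlarge $Z$ so that it contains $E$. All these choices depend only on $\varepsilon$.

Let $U$ be the set of our fractions in $[t,(1+\delta)t]$. Suppose that some point $(a_i/c_i)_{i\le k}\in U^k$ lies outside $\pi(Z)$, and let $P\in W(\QQ)$ be its preimage. Then $\theta h_H(P)\le L+O(1)$. As $\pi$ maps $D$ into $D_V$, we also have
\[N^{(1)}(D,P)\le\sum_i\log\rad(a_ib_ic_i)+O(1)\le k\log T+\sum_i\log c_i+O(1).\]
Above the compact set $0\le t_1\le1/2$, $|u_i|\le1/2$, the local height of $E$ at the real place is $-\log\max_i|u_i|+O(1)$. The remaining local heights of the effective divisor $E$ have a sum which is bounded below. Since $|u_i|\le\delta$ at $P$, it follows from \eqref{eq:canonical} that
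\[h_{K_W+D}(P)\ge\sum_i\log c_i+(k-2)\log(1/\delta)-O(1).\]
Theorem~\ref{thm:vojta} now gives $(TX^\varepsilon)^{k-2}\ll T^kX$, and so $X^{(k-2)\varepsilon}\ll X^5$. This is false for large $X$.

Therefore $U^k\subseteq\pi(Z)$. A fixed nonzero polynomial thus vanishes on $U^k$, and $\#U$ is at most its degree.
\end{proof}

\section{The anatomy of the excess}

We now prepare for Theorem~\ref{thm:asymp}. Fix $\lambda\in(1,3)$ and put
\[M=X^{3-\lambda},\qquad \eta=\min(\lambda-1,3-\lambda)/20.\]
The \emph{excess} of a triple is the integer $abc/\rad(abc)$. A triple of excess $m$ is counted by $N_\lambda(X)$ if and only if $(a,b)$ lies in
\[\cR_m=\{(a,b)\in\RR_{>0}^2: a+b\le X,\ ab<m(a+b)^{\lambda-1}\}.\]
In the coordinates $c=a+b$ and $t=a/c$, the last condition reads $t(1-t)<mc^{\lambda-3}$. Let $\varrho(u)$ be the measure of the set of $t\in(0,1)$ with $t(1-t)<u$. Then $\cR_m$ has area
\[|\cR_m|=mX^{\lambda-1}\psi(m/M),\qquad \psi(u)=\frac1u\int_0^1 s\varrho(us^{\lambda-3})\ddd s.\]
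We have $\varrho(u)\asymp\min(1,u)$, and $\varrho(u)\sim2u$ as $u\to0$. Using dominated convergence for the limit, we find
\begin{equation}\label{eq:psi}
\psi(u)\asymp\min(1,1/u),\qquad \lim_{u\to0}\psi(u)=\frac2{\lambda-1}.
\end{equation}
Since $(1-1/p)^2\le pf(p)/3\le1$, we also have
\begin{equation}\label{eq:f}
f(m)\le \frac{3^{\omega(m)}}{\rad(m)}\ll f(m)(\log L)^2\qquad(m\le X^3).
\end{equation}

The following is an analogue of results of de Bruijn~\cite{dB} and of de Bruijn and van Lint~\cite{dBvL} on the sum of $1/\rad(m)$.

\begin{prop}\label{prop:G}
Write $y=\log M$ and $\Phi=\sqrt{24y/\log y}$. As $M\to\infty$, we have $\log G(M)\sim\Phi$ and $G(M/2)\sim G(M)$.
\end{prop}

\begin{proof}
Put $\sigma=\Phi/(2y)$. From $p^{\sigma/2}/(p^\sigma-1)\le1/(\sigma\log p)$ we get
\[\log\sum_m\frac{f(m)\rad(m)^{\sigma/2}}{m^\sigma}\le\sum_p\log\Big(1+\frac3{\sigma p\log p}\Big).\]
The primes up to $z=\sigma^{-1}(\log y)^{-2}$ contribute $O(z)=o(\Phi)$. As $\sum_{p>z}1/(p\log p)\sim1/\log z$, the others contribute at most $(6+o(1))/(\sigma\log y)\sim\Phi/2$. Hence
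\begin{equation}\label{eq:rankin}
\sum_m f(m)\rad(m)^{\sigma/2}(M/m)^\sigma\le e^{(1+o(1))\Phi},
\end{equation}
which contains the upper bound for $G(M)$.

For the lower bound, let $k=\lfloor\Phi/2\rfloor$, and consider the primes between $\sqrt y$ and $\exp((\log y)^2)$. The sum $S$ of $f(p)/\log p$ over these primes satisfies $S\sim6/\log y$, and any $k$ of its terms add up to $o(S)$. Given $k$ distinct primes $p_i$ in this range, we have $\sum_i\log p_i=o(y)$. By rounding up the points of a simplex, we see that the number of $m\le M$ with radical $p_1\cdots p_k$ is at least
\[\frac{(y-\sum_i\log p_i)^k}{k!\prod_i\log p_i}.\]
Summing over the sets of primes and using $yS\sim k^2$, we obtain
\[G(M)\ge\frac{((1+o(1))yS)^k}{k!^2}=e^{(1+o(1))\Phi}.\]

For the second claim, fix large numbers $J$ and $P$. Write each $m\in(M/2,M]$ as $np^e$, where $p$ is the largest prime factor of $m$ and $p\nmid n$. The numbers $np,\dots,np^e$ have the same value of $f$, and each of them determines $m$. So the $m$ with $e\ge J$ contribute at most $G(M)/J$ to $G(M)-G(M/2)$. For fixed $n$ and $e$, the prime $p$ is confined to a dyadic interval. So the $m$ with $e<J$ and $p>P$ contribute $O(JG(M)/\log P)$. Those with $p\le P$ contribute $O_P(y^P)=o(G(M))$. It remains to let $M$, $P$ and $J$ tend to infinity, in this order.
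\end{proof}

The second claim shows that $G(uM)\sim G(M)$ for fixed $u>0$. By a dyadic decomposition, it also gives $\sum_{m>M}f(m)M/m=o(G(M))$. Writing $w(m)=f(m)\min(1,M/m)$ and recalling \eqref{eq:psi}, we conclude that
\begin{equation}\label{eq:sum}
\sum_m w(m)\sim G(M),\qquad \sum_m f(m)\psi(m/M)\sim\frac{2}{\lambda-1}G(M).
\end{equation}

Call a prime power \emph{large} if it exceeds $\exp(L^{3/4})$. We say that $m$ is \emph{typical} if
\begin{enumerate}
\item[(i)] $MX^{-\eta/2}\le m\le MX^{\eta/2}$,
\item[(ii)] $\rad(m)\le X^\eta$, and
\item[(iii)] the product of the large prime powers $p^e\,\|\,m$ is at most $X^\eta$.
\end{enumerate}

\begin{prop}\label{prop:typical}
The sum of $w(m)$ over all $m$ which are not typical is $O(G(M)/L)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:G}, there is $\kappa>0$ with $G(MX^{-\eta/2})\ll G(M)e^{-\kappa\Phi}$. This deals with $m<MX^{-\eta/2}$. Comparing with \eqref{eq:rankin}, we save a factor $X^{\eta/4}$ for $m>MX^{\eta/2}$. When (ii) fails, we save a factor $X^{\eta\sigma/2}\ge e^{\eta\Phi/8}$. Both savings are sufficient.

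If (i) holds and (iii) fails, then $m=m'n$ with coprime factors, where $m'<MX^{-\eta/2}$ and $n\le X^3$ is a product of at most $3L^{1/4}$ prime powers. These $m$ contribute at most
\[G(MX^{-\eta/2})\Big(1+\sum_{p^e\le X^3}f(p)\Big)^{3L^{1/4}}\ll G(M)\exp\big(-\kappa\Phi+O(L^{1/4}\log L)\big).\qedhere\]
\end{proof}

\section{Lattices and conics}

Given $m$, choose for each prime $p\mid m$ one of the three linear forms $a$, $b$, $a+b$, and call it $\ell_p$. This defines a lattice
\[\Lambda=\{(a,b)\in\ZZ^2: p^{e+1}\mid\ell_p(a,b)\text{ whenever }p^e\,\|\,m,\ e\ge1\}\]
of determinant $m\rad(m)$. We call these the $3^{\omega(m)}$ lattices \emph{of level $m$}. For a triple of excess $m$, the point $(a,b)$ lies in exactly one of them.

We say that $\Lambda$ is \emph{balanced} if $\mu(\Lambda)\ge X^{-2\eta}\sqrt{\det\Lambda}$. The next proof is a drift argument in the spirit of Eskin and Margulis~\cite{EM}.

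\begin{prop}\label{prop:walk}
If $m$ is typical, then all but a proportion $O(1/L)$ of the lattices of level $m$ are balanced.
\end{prop}

\begin{proof}
Choose the forms $\ell_p$ independently and uniformly at random. Put $h(\Lambda)=\log(\det\Lambda/\mu(\Lambda)^2)$, so that $\Lambda$ is balanced when $h(\Lambda)\le4\eta L$. Passing to a sublattice of index $q$ increases $h$ by at most $\log q$.

Let $q_1,\dots,q_n$ be the moduli $p^{e+1}$ for which $p^e$ is not large, and let $p_1,\dots,p_n$ be the corresponding primes. Then $\log q_j\le B:=2L^{3/4}$. Let $\Lambda_j$ be the lattice defined by the first $j$ of these congruences, and write $h_j=h(\Lambda_j)$. We have $h_0=0$, and $h(\Lambda)\le h_n+2\eta L$ by (iii).

Let $v$ be a shortest vector of $\Lambda_{j-1}$, selected by a fixed rule. At most one of the three forms is divisible by $p_j$ at $v$, since otherwise $v/p_j\in\Lambda_{j-1}$. Mark this form, or mark the form $a$ if there is none. Set $\xi_j=1$ if $\ell_{p_j}$ is the marked form, and $\xi_j=-1$ otherwise. Whatever the earlier choices, $\xi_j=1$ has probability $1/3$. Hence the $\xi_j$ are independent.

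Suppose that $\xi_j=-1$. A vector of $\Lambda_j$ parallel to $v$ is then a multiple of $q_jv$, while any other vector has length at least $\det\Lambda_{j-1}/|v|$. This gives $h_j\le|h_{j-1}-\log q_j|$. For either value of $\xi_j$ we therefore have
\[h_j\le h_{j-1}+\xi_j\log q_j\qquad\text{if }h_{j-1}\ge B.\]
By considering the last index $j$ with $h_j<B$, we deduce that
\[h_n\le2B+\max_{0\le i\le n}S_i,\qquad S_i=\sum_{j>i}\xi_j\log q_j.\]
As $u/3+2/(3u)\le1$ for $1\le u\le2$, the variables $2^{S_i/B}$ for $i=n,n-1,\dots,0$ form a nonnegative supermartingale starting at $1$. By the maximal inequality, the probability that $h_n>2\eta L$ is at most $2^{2-2\eta L/B}\ll1/L$.
\end{proof}

For typical $m$ and a lattice $\Lambda$ of level $m$, let $N(\Lambda)$ count the triples with $(a,b)\in\Lambda\cap\cR_m$ whose excess equals $m$ times a product of primes exceeding $X^\eta$. The empty product is allowed.

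\begin{prop}\label{prop:count}
Uniformly for typical $m$ and balanced $\Lambda$ of level $m$, we have
\[N(\Lambda)\sim\fc\,3^{-\omega(m)}f(m)\psi(m/M)X^{\lambda-1}.\]
\end{prop}

\begin{proof}
The boundary of $\cR_m$ consists of $O(1)$ arcs on which $c$ and $t$ are monotone, so its length is $O(X)$. Mapping a reduced basis of a lattice $\Lambda'$ to the standard basis multiplies lengths by $O(1/\mu(\Lambda'))$. Hence every translate of $\Lambda'$ has
\begin{equation}\label{eq:points}
\frac{|\cR_m|}{\det\Lambda'}+O\Big(1+\frac X{\mu(\Lambda')}\Big)
\end{equation}
points in $\cR_m$. If $\Lambda'\subseteq\Lambda$, then (i) shows that the error is $O(\mathcal E)$, where $\mathcal E=X^{(\lambda-1)/2+3\eta}$.

A point of $\Lambda\cap\cR_m$ is counted by $N(\Lambda)$ precisely when it satisfies the following conditions.
\begin{itemize}
\item If $p^e\,\|\,m$ with $e\ge1$, then $p\nmid\gcd(a,b)$ and $p^{e+2}\nmid\ell_p(a,b)$. This selects a proportion $(1-1/p)^2$ of $\Lambda/p\Lambda$.
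\item If $p\nmid m$ and $p\le X^\eta$, then $p^2\nmid ab(a+b)$. This selects a proportion $1-4/p^2+3/p^3$ of $\Lambda/p^2\Lambda$.
\item If $p>X^\eta$, then $(a,b)\notin p\Lambda$.
\end{itemize}
We first impose the conditions at the primes with $p\mid m$ or $p\le\sqrt L$. They define a union of cosets of $Q\Lambda$ with $Q\le X^{\eta+o(1)}$, which we count by \eqref{eq:points} with total error $O(Q^2\mathcal E)$.

A point which fails the condition at another prime $p\le X^\eta$ lies in one of four sublattices of index $p^2$. A point which fails it at $p>X^\eta$ lies in $p\Lambda$, and this forces $p\le X/\mu(\Lambda)$. Applying \eqref{eq:points} and noting that $\mu(p\Lambda)=p\mu(\Lambda)$, we find that the number of these points is
\[\ll\frac{|\cR_m|}{\sqrt L\det\Lambda}+(X^\eta+L)\mathcal E.\]
After completing the Euler product, we arrive at
\[N(\Lambda)=\frac{|\cR_m|}{m\rad(m)}\bigg(\prod_{p\mid m}\Big(1-\frac1p\Big)^2\prod_{p\nmid m}\Big(1-\frac4{p^2}+\frac3{p^3}\Big)+O(L^{-1/2})\bigg)+O(X^{3\eta}\mathcal E).\]
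The Euler product is $\gg(\log L)^{-2}$, and the factor in front is $\gg X^{\lambda-1-3\eta/2}$. By the choice of $\eta$, both errors are negligible. The main term has the stated form because $p^3-4p+3=(p-1)(p^2+p-3)$.
\end{proof}

For the other lattices, an upper bound will be enough.

\begin{prop}\label{prop:crude}
A lattice of level $m$ contains
\[\ll L+\frac{X^{\lambda-1}\min(1,M/m)}{\rad(m)}\]
points of $\cR_m$ with coprime coordinates.
\end{prop}

\begin{proof}
The part of $\cR_m$ with $Y/2<a+b\le Y$ is covered by two rectangles of area $A\ll\min(Y^2,mY^{\lambda-1})$, each with a corner at the origin. Order the points in such a rectangle by their slopes, which are distinct. Consecutive points span with the origin non-overlapping triangles of area at least $m\rad(m)/2$. So there are at most $1+2A/(m\rad(m))$ points. Now sum over $Y=X2^{-j}\ge1$.
\end{proof}

There are too many lattices for us to sum the term $L$ over all of them. As in \cite{Kan}, we turn to conics when $abc$ has a large square factor.

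\begin{prop}\label{prop:conic}
There are $O(XL^8)$ triples with $c\le X$ for which $abc$ is divisible by a square exceeding $X^2$.
\end{prop}

\begin{proof}
Write $(a,b,c)=(d_1x_1^2,d_2x_2^2,d_3x_3^2)$ with squarefree $d_i$. Then $d=d_1d_2d_3$ is squarefree and less than $X$. By Heath-Brown \cite[Theorem~2]{HB}, for pairwise coprime $d_i$ the equation $d_1x_1^2+d_2x_2^2=d_3x_3^2$ has
\[\ll\tau_3(d)\big(1+(R_1R_2R_3/d)^{1/2}\big)\]
primitive solutions with $|x_i|\le R_i$, where $\tau_3$ is the ternary divisor function. Taking $R_i=\sqrt{X/d_i}$, we obtain a total of $\ll\sum_{d\le X}9^{\omega(d)}(X/d)^{3/4}\ll XL^8$.
\end{proof}

\section{The final count}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By symmetry we may assume $a\le b$. A triple is determined by the fraction $a/c\in[1/X,1/2]$. This range is covered by $O(L/\delta)$ intervals of the form $[t,(1+\delta)t]$. Proposition~\ref{prop:gap} with $T=X^{\lambda-1}$ therefore gives $N_\lambda(X)\ll X^{\lambda-1+\varepsilon}L$, which suffices.
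\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
The size of $G$ was determined in Proposition~\ref{prop:G}. Let $\Sigma$ be the sum of $N(\Lambda)$ over all balanced lattices of typical level. Propositions~\ref{prop:typical}, \ref{prop:walk} and~\ref{prop:count}, together with \eqref{eq:psi} and \eqref{eq:sum}, give
\[\Sigma\sim\frac{2\fc}{\lambda-1}X^{\lambda-1}G(M).\]
A triple counted by $N(\Lambda)$ has excess at least $m$ and satisfies $(a,b)\in\cR_m$, so it is counted by $N_\lambda(X)$. By (ii), it determines $m$, and hence also $\Lambda$. Thus $N_\lambda(X)\ge\Sigma$, which is the lower bound.

Conversely, take a triple which is counted by $N_\lambda(X)$ but not by $\Sigma$. Either its excess $m\le X^3$ is not typical, or its lattice of level $m$ is not balanced. Let $s^2$ be the largest square dividing $abc$. The case $s>X$ is covered by Proposition~\ref{prop:conic}.

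A given $s$ has the same prime factors as $m$, and $v_p(m)\in\{2v_p(s)-1,2v_p(s)\}$ for each of them. Hence the triples with $s\le X$ give rise to at most $\sum_{s\le X}6^{\omega(s)}\ll XL^5$ lattices. We apply Proposition~\ref{prop:crude} to those which are unbalanced or whose level is not typical. The first terms add up to $O(XL^6)$. The second terms are bounded using \eqref{eq:f}, \eqref{eq:sum} and Propositions~\ref{prop:typical} and~\ref{prop:walk}. Altogether,
\[N_\lambda(X)-\Sigma\ll XL^8+X^{\lambda-1}G(M)\frac{(\log L)^2}{L}.\]
Since $G(M)$ outgrows every power of $L$, the right-hand side is $o(\Sigma)$ for $\lambda\ge2$.
\end{proof}

\emph{Remark.} Let $1<\lambda<2$. By \eqref{eq:f} and Proposition~\ref{prop:G}, there are at most $RX^{o(1)}$ lattices of level $m\le X^3$ with $\rad(m)\le R$. The argument above therefore shows that the triples whose excess has radical at most $X^{\lambda-1-\varepsilon}$ contribute no more than the right-hand side of \eqref{eq:main}. To obtain equality, it would suffice to show that the remaining triples number $o(X^{\lambda-1}G(M))$. Theorem~\ref{thm:upper} misses this by a factor $X^{o(1)}$.

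\end{document}
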